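\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\StPerm}{StPerm}
\DeclareMathOperator{\stperm}{stperm}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spc}{Spc}
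\DeclareMathOperator{\Id}{Id}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\Db}{\mathrm{D}_{\mathrm{b}}}
\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Keq}[1]{\cK_{\textup{eq-perf}}(#1)}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}
\newcommand{\WGH}{\Weyl{G}{H}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\isoto}{\xrightarrow{\sim}}


\begin{document}

\title{Permutation, growth and indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Gallauer proved that the stable permutation category of a finite group can only decompose if the $p$-Sylow is cyclic or generalized quaternion. We derive their theorem from one dimension count in the cohomology of $C_p\times C_p$, without computing any spectrum. We also give a short proof of their decompositions in the exceptional cases.
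\end{abstract}

\maketitle

\section{Introduction}

We fix a field $k$ of characteristic $p>0$, a finite group $G$ and a $p$-Sylow $P\le G$. The \emph{stable permutation category} $\StPerm(G;k)$ of Balmer--Gallauer~\cite{BG26} is the tensor-triangulated (tt-)category obtained from complexes of permutation modules by killing the bounded ones whose Brauer quotients are all perfect. Its compact part is denoted $\stperm(G;k)$. Our purpose is to give an elementary proof of the main theorem of their paper, \cite[Theorems~1.2 and~6.1]{BG26}, in the following form.

\begin{Thm}[Theorem~\ref{Thm:main}]
\label{Thm:main-intro}
If $P$ is neither cyclic nor generalized quaternion then the endomorphism ring of the unit of $\stperm(G;k)$ is local, with residue field~$k$. Hence $\stperm(G;k)$ and $\StPerm(G;k)$ are indecomposable tt-categories and the spectrum of $\stperm(G;k)$ is connected.
\end{Thm}

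The original proof establishes connectedness first, and it rests on the computation in~\cite{BG25} of the spectrum of the homotopy category of permutation modules. It needs the description of the points and of the closed points, the Colimit Theorem \cite[Theorem~11.10]{BG25}, and the irreducibility of the spectrum for elementary abelian groups \cite[Proposition~15.11]{BG25}, which comes from twisted cohomology. Another description of that spectrum, also by twisted cohomology, has since been given by G\'omez--Miller~\cite{GM26}.

We use none of these results. An endomorphism $f$ of the unit has a scalar `value' $\lambda_H(f)\in k$ at each proper subgroup $H$ of~$P$, and $f$ is invertible when no value is zero. So it suffices to show that the values agree. Suppose that $G=C_p\times C_p$ and that $f$ vanishes at the trivial subgroup but not at some $H$ of order~$p$. The first condition makes the cohomology of the cone of $f$ grow linearly, whereas the second keeps it bounded. This contradiction settles the case of $C_p\times C_p$. The general case follows because the sections of $P$ isomorphic to $C_p\times C_p$ link all its proper subgroups.

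The idea of moving through $P$ along elementary abelian sections is taken from~\cite{BG26}. We organize it by the order of the subgroups, which avoids the `bottleneck' analysis of \cite[\S\,5]{BG26}. The dimension count uses the classical double complex of Smith theory, as found for instance in~\cite{TV16}. It is in the spirit of the Borel--Smith conditions, which also compare fixed points along sections $C_p\times C_p$; see~\cite{HY14} for chain complexes. Another precedent is the work of Benson--Carlson~\cite{BC21}, who use hypercohomology to constrain exact complexes of permutation modules and meet the same exceptional groups.

For completeness we also treat those groups. The next statement contains the decompositions of \cite[Theorems~1.3, 1.4, 7.6 and~7.10]{BG26}; see Corollary~\ref{Cor:decomp}.

\begin{Thm}[Theorem~\ref{Thm:decomp}]
\label{Thm:decomp-intro}
If $P$ has exactly one subgroup $Z$ of order~$p$ then $\StPerm(G;k)$ is tt-equivalent to $\StPerm(N_G(Z)/Z;k)\times\StMod(kG)$.
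\end{Thm}

This proof needs no spectrum either, and it applies to $G$ directly, without descent from~$P$. As a by-product, Remark~\ref{Rem:idempotent} answers a question left open in~\cite{BG26}.

Section~\ref{sec:values} recalls the definitions and introduces the values~$\lambda_H$. The dimension count is in Section~\ref{sec:growth} and the group theory in Section~\ref{sec:linked}. Section~\ref{sec:indec} combines them to prove Theorem~\ref{Thm:main-intro}. Section~\ref{sec:decomp}, which is not needed for that proof, is devoted to Theorem~\ref{Thm:decomp-intro}.

\section{Values via modular fixed points}
\label{sec:values}

Modules are finitely generated, except in the `big' categories $\DPerm$, $\StPerm$ and $\StMod$. The notation $H<P$ means proper inclusion, and $\WGH=N_G(H)/H$.

\begin{Rec}
\label{Rec:Brauer}
Let $\cK(G)$ be the bounded homotopy category of $p$-permutation $kG$-modules, that is, of direct summands of the modules $k(X)$ for finite $G$-sets~$X$. For a $p$-subgroup $H\le G$, the \emph{modular fixed points}, or \emph{Brauer quotient}, of such a module $M$ is the $k(\WGH)$-module
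\[
\Psi^H(M)=M^H\Big/\sum_{Q<H}\Tr_Q^H(M^Q).
\]
One has $\Psi^H(k(X))\cong k(X^H)$, and applying $\Psi^H$ degreewise gives a $k$-linear tt-functor $\cK(G)\to\cK(\WGH)$. These functors commute with conjugation and with restriction to subgroups containing~$H$. If $K\le H$ is normal in $G$ then $\Psi^H\cong\Psi^{H/K}\circ\Psi^K$. See \cite{Broue} or \cite[\S\,5]{BG25}.
\end{Rec}

\begin{Rec}
\label{Rec:stperm}
We identify $\stmod(kG)$ with $\Db(kG)/\Dperf(kG)$, following~\cite{Ric89}, and consider the tt-functors
\[
F^H\colon\cK(G)\xrightarrow{\Psi^H}\cK(\WGH)\to\Db(k(\WGH))\to\stmod(k(\WGH)).
\]
A complex is \emph{equivariantly perfect} if it is killed by $F^H$ for all $p$-subgroups $H\le G$. Such complexes form a tt-ideal $\Keq{G}$, which contains the bounded complexes of projectives. By definition \cite[\S\,2]{BG26},
\[
\stperm(G;k)=\big(\cK(G)/\Keq{G}\big)^\natural
\]
where $\natural$ denotes idempotent-completion. The category $\cK(G)$ is the compact part of a compactly generated tt-category $\DPerm(G;k)$, and $\StPerm(G;k)$ is the quotient of the latter by the localizing subcategory generated by $\Keq{G}$. The compact part of $\StPerm(G;k)$ is $\stperm(G;k)$ by~\cite{Nee92}. In particular the $k$-algebra
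\[
R:=\End(\unit)
\]
is the same in $\StPerm(G;k)$, in $\stperm(G;k)$ and in $\cK(G)/\Keq{G}$.
\end{Rec}

\begin{Def}
\label{Def:value}
Let $H<P$. Since $H<N_P(H)$, the order of $\WGH$ is divisible by~$p$, so the trivial module has endomorphism ring $k$ in $\stmod(k(\WGH))$. Thus $F^H$ induces a homomorphism of $k$-algebras
\[
\lambda_H\colon R\to k.
\]
We call $\lambda_H(f)$ the \emph{value} of $f\in R$ at~$H$.
\end{Def}

The cone of $f\in R$ can be formed in the Verdier quotient, so it is represented by a complex $C_f\in\cK(G)$. As $F^H$ is exact, we have for every $H<P$
\begin{equation}
\label{eq:cone}
F^H(C_f)\simeq
\begin{cases}
0&\text{if }\lambda_H(f)\neq0,\\
k\oplus k[1]&\text{if }\lambda_H(f)=0.
\end{cases}
\end{equation}

\begin{Lem}
\label{Lem:invertible}
If $\lambda_H(f)\neq0$ for all $H<P$ then $f$ is invertible in~$R$.
\end{Lem}

\begin{proof}
We have $F^H(C_f)=0$ for $H<P$ by~\eqref{eq:cone}, and also for $H=P$ because $\Weyl{G}{P}$ has order prime to~$p$. Every $p$-subgroup is conjugate to one of these. So $C_f$ is equivariantly perfect, that is, the cone of $f$ is zero.
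\end{proof}

\section{Growth in rank two}
\label{sec:growth}

For a bounded below complex $C$ of modules over a finite group~$E$, we write $\Hm^n(E;C)$ for hypercohomology. If $C$ is perfect then $\Hm^*(E;C)$ has finite total dimension, since projective $kE$-modules are injective.

\begin{Lem}
\label{Lem:growth}
Let $E\simeq C_p\times C_p$ and let $H<E$ have order~$p$. Let $C\in\cK(E)$ be such that $\Psi^H(C)$ is perfect over $E/H$. Then $\dim\Hm^n(E;C)$ is bounded independently of~$n$. In particular, $C$ is not isomorphic to $k\oplus k[1]$ in $\stmod(kE)$.
\end{Lem}

\begin{proof}
Write $E=H\times T$ and let $x=h-1$ for a generator $h$ of~$H$, so that $x^{p-1}=1+h+\cdots+h^{p-1}$. Resolve $k$ over $E$ by the tensor product of the usual periodic resolutions over $H$ and over~$T$, which are free of rank one in each degree. This gives $\Hm^*(E;C)\cong\Hm^*(T;D)$, where $D$ is the total complex of the double complex of $kT$-modules
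\begin{equation}
\label{eq:Smith}
C\xrightarrow{\ x\ }C\xrightarrow{x^{p-1}}C\xrightarrow{\ x\ }C\xrightarrow{x^{p-1}}\cdots
\end{equation}
whose columns are numbered $j=0,1,2,\ldots$

Take cohomology along the displayed arrows. For $j=0$ we get the complex~$C^H$. For even $j>0$ we get $\Ker(x)/\Img(x^{p-1})$, which is $\Psi^H(C)$ by definition. For odd $j$ we get $\Psi^H(C)$ again. Indeed, the identity of $C$ induces a map of complexes of $kT$-modules
\[
\Ker(x)/\Img(x^{p-1})\longrightarrow\Ker(x^{p-1})/\Img(x).
\]
It is bijective because each term of $C$ is, as a $kH$-module, the sum of a trivial module, on which the map is the identity, and a free module, on which both sides vanish.

Canonical truncation along the arrows of~\eqref{eq:Smith} therefore gives subcomplexes $D_0\subseteq D_1\subseteq\cdots$ of~$D$, with $D_0=C^H$ and with $D_j/D_{j-1}$ quasi-isomorphic to $\Psi^H(C)[-j]$ for $j\ge1$. As $C$ is bounded, $\Hm^n(T;D)=\Hm^n(T;D_j)$ for $j\gg n$. The long exact sequences now yield
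\begin{align*}
\dim\Hm^n(E;C)&\le\dim\Hm^n(T;C^H)+\sum_{j\ge1}\dim\Hm^{n-j}(T;\Psi^H(C))\\
&\le\dim C^H+\dim\Hm^*(T;\Psi^H(C)).
\end{align*}
The second line involves total dimensions, and its first term comes from the rank-one resolution over~$T$. This bound does not depend on~$n$, and it is finite because $\Psi^H(C)$ is perfect over $T\cong E/H$.

Finally, an isomorphism in $\stmod(kE)$ is a fraction of two maps in $\Db(kE)$ with perfect cones, and these induce isomorphisms on $\Hm^n(E;-)$ for $n\gg0$. Since $\dim\Hm^n(E;k)=n+1$ is unbounded, the last assertion follows.
\end{proof}

\begin{Rem}
Geometrically, the lemma reflects the fact, known from~\cite{BG25}, that the generic point of the cohomological open of $\Spc(\cK(E))$ specializes to the non-closed point attached to~$H$. No other feature of that space is needed.
\end{Rem}

\section{Linked subgroups}
\label{sec:linked}

\begin{Def}
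A \emph{link} in the $p$-group $P$ is a pair of subgroups $K<H$ for which there exists $L$ with $H<L\le P$, with $K$ normal in $L$ and $L/K\simeq C_p\times C_p$. We write $\sim$ for the equivalence relation on the proper subgroups of $P$ generated by the links.
\end{Def}

\begin{Lem}
\label{Lem:linked}
If $P$ contains a subgroup $E\simeq C_p\times C_p$ then all proper subgroups of $P$ are equivalent.
\end{Lem}

\begin{proof}
We first show, for every $p$-group $P$ and by induction on its order, that two distinct proper subgroups $H,H'$ of the same order are equivalent. If they have index~$p$ then $P/(H\cap H')\simeq C_p\times C_p$, and so $H\sim H\cap H'\sim H'$. Otherwise, choose maximal subgroups $M>H$ and $M'>H'$ of~$P$. Then $[P:M\cap M']\le p^2\le[P:H]$, so $M\cap M'$ has a subgroup $J$ of order~$|H|$. The induction hypothesis for $M$ and for $M'$ gives $H\sim J\sim H'$.

It remains to connect consecutive orders. For $p^2\le p^i\le|P|$, choose a subgroup $L$ of order $p^i$ containing~$E$. Being a non-cyclic $p$-group, $L$ has a quotient $C_p\times C_p$. This provides a link between a subgroup of order $p^{i-2}$ and one of order~$p^{i-1}$.
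\end{proof}

\begin{Rec}
\label{Rec:rank-one}
A $p$-group with at most one subgroup of order $p$ is cyclic or generalized quaternion \cite[Theorem~IV.4.3]{Brown}. Any other $p$-group contains $C_p\times C_p$, namely the product of a central subgroup of order $p$ with a second subgroup of order~$p$.
\end{Rec}

\section{Indecomposability}
\label{sec:indec}

\begin{Prop}
\label{Prop:link}
If $K<H$ is a link in $P$ then $\lambda_K=\lambda_H$.
\end{Prop}

\begin{proof}
Let $f\in R$. After subtracting a scalar we may assume $\lambda_K(f)=0$, and we must show $\lambda_H(f)=0$. Choose $L$ as in the definition of a link and put
\[
C=\Res^{\Weyl{G}{K}}_{L/K}\Psi^K(C_f)\ \in\ \cK(L/K).
\]
Restriction preserves perfect complexes, so~\eqref{eq:cone} gives $C\simeq k\oplus k[1]$ in $\stmod(k(L/K))$. By Lemma~\ref{Lem:growth}, the complex $\Psi^{H/K}(C)$ is not perfect. But Recollection~\ref{Rec:Brauer} gives
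\[
\Psi^{H/K}(C)\cong\Psi^{H/K}\Psi^K\Res^G_L(C_f)\cong\Psi^H\Res^G_L(C_f)\cong\Res^{\WGH}_{L/H}\Psi^H(C_f).
\]
Hence $\Psi^H(C_f)$ is not perfect either, and $\lambda_H(f)=0$ by~\eqref{eq:cone}.
\end{proof}

\begin{Thm}
\label{Thm:main}
Suppose that $P$ is neither cyclic nor generalized quaternion. Then $R$ is a local ring with residue field~$k$, the tt-categories $\stperm(G;k)$ and $\StPerm(G;k)$ are indecomposable, and $\Spc(\stperm(G;k))$ is connected.
\end{Thm}

\begin{proof}
By Recollection~\ref{Rec:rank-one}, Lemma~\ref{Lem:linked} and Proposition~\ref{Prop:link}, all the $\lambda_H$ for $H<P$ are equal to $\lambda_1\colon R\to k$. By Lemma~\ref{Lem:invertible}, every element outside $\Ker(\lambda_1)$ is invertible. So $R$ is local with residue field~$k$, and its only idempotents are $0\neq1$.

A decomposition of either category as a product of two non-zero tt-categories would produce another idempotent in~$R$. So would a partition of the spectrum into two non-empty closed subsets: in a rigid idempotent-complete tt-category, such a partition splits $\unit$ as a sum of two objects with those supports \cite[Theorem~2.11]{Bal07}.
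\end{proof}

\section{Decomposition in rank one}
\label{sec:decomp}

Assume now that $P$ has exactly one subgroup $Z$ of order~$p$, and put $N=N_G(Z)$ and $W=N/Z$. By Sylow's theorems, every non-trivial $p$-subgroup of $G$ has exactly one subgroup of order~$p$, and the latter is conjugate to~$Z$. Two consequences will be used. First, $Z$ is the only subgroup of order $p$ in~$N$, since it lies in every $p$-Sylow of~$N$. Second, a $p$-subgroup $H\ge Z$ satisfies $N_G(H)\le N$, so that
\begin{equation}
\label{eq:Weyl}
\WGH\cong\Weyl{W}{(H/Z)}\qquad\text{and}\qquad F^H\cong F^{H/Z}\circ\Psi^Z.
\end{equation}
We write $\Keq{G}=\cA\cap\cB$ for the tt-ideals
\[
\cA=\bigcap_{H\neq1}\Ker(F^H)=(\Psi^Z)^{-1}\big(\Keq{W}\big)
\qquad\text{and}\qquad
\cB=\Ker(F^1),
\]
where the second description of $\cA$ follows from~\eqref{eq:Weyl}.

For $p$-groups, the proof of \cite[Lemma~7.4]{BG26} inverts $\Psi^Z$ by inflation. Following inflation by induction handles all groups at once.

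\begin{Lem}
\label{Lem:A}
The tt-functor $\cK(G)/\cA\to\cK(W)/\Keq{W}$ induced by $\Psi^Z$ is an equivalence.
\end{Lem}

\begin{proof}
Define $I\colon\cK(W)\to\cK(G)$ by $I(V)=kG\otimes_{kN}V$. The group $Z$ fixes only the trivial coset in $G/N$. So it acts trivially on $1\otimes V$ and permutes the other summands $g\otimes V$ freely. Hence $v\mapsto1\otimes v$ induces an isomorphism $\Id\cong\Psi^ZI$. In particular $I$ sends $\Keq{W}$ into $\cA$ and descends to the quotients.

Let $M$ be a $p$-permutation $kG$-module. Then $M^Z$ is a $p$-permutation $kW$-module and the projection $\pi\colon M^Z\to\Psi^Z(M)$ has projective kernel. It suffices to check this for $M=k(X)$. In that case $M^Z\cong k(X/Z)$ and $\Ker(\pi)\cong k((X\smallsetminus X^Z)/Z)$. The stabilizers in $N$ of the points of $X\smallsetminus X^Z$ do not contain~$Z$, so they have order prime to~$p$, as do their images in~$W$. This proves the claim.

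For $C\in\cK(G)$, the map $\pi\colon C^Z\to\Psi^Z(C)$ is thus degreewise split surjective, and its cone is homotopy equivalent to a bounded complex of projectives. Consider the natural maps
\[
C\xleftarrow{\ \epsilon\ }I(C^Z)\xrightarrow{I(\pi)}I\Psi^Z(C),\qquad\epsilon(g\otimes c)=gc.
\]
Under $\Id\cong\Psi^ZI$, the functor $\Psi^Z$ sends both of them to~$\pi$. So both have their cone in~$\cA$, and $I\Psi^Z\cong\Id$ on $\cK(G)/\cA$.
\end{proof}

\begin{Rec}
\label{Rec:inputs}
We need two published results, which hold for all finite groups.
\begin{enumerate}[\rm(a)]
\item The canonical functor $\cK(G)\to\Db(kG)$ is a Verdier quotient \cite[Theorem~5.13]{BG23}. Hence $F^1$ induces an equivalence $\cK(G)/\cB\isoto\stmod(kG)$.
\item The trivial $kG$-module is a direct summand of a module with a finite filtration whose quotients are induced from elementary abelian $p$-subgroups~\cite{Car00}.
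\end{enumerate}
\end{Rec}

\begin{Thm}
\label{Thm:decomp}
If $P$ has exactly one subgroup $Z$ of order $p$ then $\Psi^Z$ and $F^1$ induce tt-equivalences
\begin{align*}
\stperm(G;k)&\isoto\stperm(W;k)\times\stmod(kG),\\
\StPerm(G;k)&\isoto\StPerm(W;k)\times\StMod(kG).
\end{align*}
\end{Thm}

\begin{proof}
The module $k(G/Z)$ belongs to $\cA$ since $\Psi^Z(k(G/Z))\cong kW$. Every module induced from an elementary abelian $p$-subgroup is induced from~$Z$, hence filtered by copies of $k(G/Z)$. By Recollection~\ref{Rec:inputs}\,(b), the thick subcategory of $\stmod(kG)$ generated by $k(G/Z)$ contains~$k$. By~(a), the thick subcategory of $\cK(G)$ generated by $\cA$ and $\cB$ therefore contains~$\unit$.

The splitting is now standard; compare \cite[\S\,2]{Bal07}. In $\cS=\stperm(G;k)$, let $\bar\cA$ and $\bar\cB$ be the tt-ideals of direct summands of objects of $\cA$ and of~$\cB$. As kernels of tensor functors, $\cA$ and $\cB$ are closed under duals. For $a\in\cA$ and $b\in\cB$ we thus have $a^\vee\otimes b\in\cA\cap\cB$, whence
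\[
\Hom_{\cS}(a,b)\cong\Hom_{\cS}(\unit,a^\vee\otimes b)=0.
\]
Likewise $\Hom_{\cS}(b,a)=0$. So the sums of an object of $\bar\cA$ and an object of $\bar\cB$ form a tt-ideal of~$\cS$. It contains $\unit$ by the first paragraph. Hence $\cS=\bar\cA\times\bar\cB$, and
\[
\cS\isoto\cS/\bar\cA\times\cS/\bar\cB\cong(\cK(G)/\cA)^\natural\times(\cK(G)/\cB)^\natural.
\]
Lemma~\ref{Lem:A} and Recollection~\ref{Rec:inputs}\,(a) identify the factors, $\stmod(kG)$ being idempotent-complete. This is the first equivalence.

Both $\Psi^Z$ and $F^1$ are restrictions of coproduct-preserving tt-functors defined on $\DPerm(G;k)$; see~\cite{BG25}. The resulting functor to $\StPerm(W;k)\times\StMod(kG)$ kills $\Keq{G}$, so it descends to $\StPerm(G;k)$. We obtain a coproduct-preserving exact functor between compactly generated categories which restricts to an equivalence on compact objects. Such a functor is an equivalence.
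\end{proof}

\begin{Cor}
\label{Cor:decomp}
Let $G$ be any finite group, with $p$-Sylow~$P$.
\begin{enumerate}[\rm(a)]
\item If $P$ is cyclic then the functors $F^H$ induce a tt-equivalence
\[
\StPerm(G;k)\isoto\prod_{H<P}\StMod(k(\WGH)).
\]
For $G=C_{p^n}$ the factors are $\StMod(kC_{p^i})$ for $1\le i\le n$.
\item If $P$ is generalized quaternion then both factors in Theorem~\ref{Thm:decomp} are indecomposable. For $G=Q_{2^n}$ they are $\StPerm(D_{2^{n-1}};k)$ and $\StMod(kQ_{2^n})$.
\end{enumerate}
Consequently, $\StPerm(G;k)$ is a product of two non-zero tt-categories if and only if $P$ is generalized quaternion or cyclic of order at least~$p^2$.
\end{Cor}

\begin{proof}
Note that $P/Z$ is a $p$-Sylow of~$W$. Part~(a) follows from Theorem~\ref{Thm:decomp} and~\eqref{eq:Weyl} by induction on~$|P|$, both sides being zero for $P=1$. In~(b), the group $P/Z$ is dihedral of order at least four, so Theorem~\ref{Thm:main} applies to~$W$. All stable module categories that appear have $\End(\unit)=k$, so they are non-zero and indecomposable. Together with Theorem~\ref{Thm:main}, this gives the last assertion.
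\end{proof}

\begin{Rem}
\label{Rem:idempotent}
It is left open in \cite[Remark~2.14]{BG26} whether the idempotent-completion in the definition of $\stperm(G;k)$ is needed. It is needed whenever the category decomposes. Indeed, in that case $Z<P$, and by Theorem~\ref{Thm:decomp} the unit has a summand $e$ with $F^1(e)\simeq k$ and $F^Z(e)=0$. Suppose that $e$ is isomorphic to a complex $C\in\cK(G)$. As $p$ divides $|G|$ and~$|W|$, perfect complexes over either group have Euler characteristic divisible by~$p$. Hence $\chi(C)\equiv1$ and $\chi(\Psi^Z(C))\equiv0$ modulo~$p$. But each term $M$ of $C$ is the sum of a trivial and a free $kZ$-module, so $\dim M\equiv\dim\Psi^Z(M)$ modulo~$p$, a contradiction.
\end{Rem}

\end{document}
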